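\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\claim}[1]{\par\smallskip\noindent{\bf Claim #1.} }
\newcommand{\pfclaim}[1]{\par\medskip\noindent{\it Proof of Claim #1.} }

\title[Steepest descent curves on the sphere]
{The optimal length bound for steepest descent curves on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannotti and Spiro proved that a $\cG$-curve of diameter less than $\pi/2$ on
the unit sphere, in particular a steepest descent curve of a quasi-convex
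function, is not longer than the perimeter of its convex hull. We show that
this inequality fails as soon as larger diameters are allowed, and we determine
the optimal bound with no hypothesis on the curve. It is an explicit function
$\Lambda(P)$ of the perimeter $P$, equal to $P$ exactly when $P\le\pi$. In
particular, the supremum of the lengths of all $\cG$-curves on the sphere is
$2\arccos(-2/\pi)+\sqrt{\pi^2-4}=6.9445\ldots$
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal S$ be the Euclidean plane, the Lobachevskij plane or the unit
sphere $S^2$. An absolutely continuous curve $s\mapsto\g_s$ in $\mathcal S$ is a
{\it $\cG$-curve} if, whenever $\dot\g_s$ exists and is not zero, the arc traced
up to time $s$ lies on one side of the normal line at $\g_s$. Equivalently,
\begin{equation}\label{G}
d(\g_{s_o},\g_s)\ \text{ is a non-decreasing function of } s\ge s_o,
\quad\text{for each } s_o .
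\end{equation}
Steepest descent curves of $\mathcal C^1$ quasi-convex functions, run
backwards, have this property. We write $\ell(\g)$ for the length of $\g$ and
$\gp(\g)$ for the perimeter of its convex hull. If $\g\subset S^2$ lies in no
open hemisphere, we set $\gp(\g)=2\pi$.

The optimal inequality $\ell(\g)\le\gp(\g)$ in the Euclidean plane is due to
Manselli and Pucci \cite{MP}; see also Icking, Klein and Langetepe \cite{IKL}.
Giannotti and Spiro \cite{GS} extended it to the Lobachevskij plane and, if
$\diam\g<\pi/2$, to the sphere, where they also constructed short curves for
which equality holds. They describe the restriction on the diameter as
technical. Finiteness of the length has since been proved in much greater
generality, for instance in compact subsets of Riemannian manifolds \cite{DDDR}
and in some CAT(0) spaces \cite{Oh}, but without optimal constants. To our
knowledge, no sharp estimate on the sphere beyond that of \cite{GS} is known.

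We determine the optimal estimate for all $\cG$-curves of $S^2$. Put
$\Lambda(P)=P$ for $0\le P\le\pi$, and
\[
\Lambda(P)=\max_{\pi/2\le\rho\le P/2}\left\{2\rho+2\sin\rho\,
\arcsin\frac{\sin(P/2-\rho)}{\sin\rho}\right\}\qquad\text{for }\pi<P\le2\pi,
\]
where the second summand is $0$ if $\rho=\pi$.

\begin{theo}\label{main}
Every $\cG$-curve $\g$ of $S^2$ satisfies
\[ \ell(\g)\le\Lambda(\gp(\g)). \]
For each $P\in(0,2\pi]$, the supremum of the lengths of the $\cG$-curves with
$\gp(\g)<P$ equals $\Lambda(P)$. The supremum is the same over the smooth
steepest descent curves of $\mathcal C^1$ quasi-convex functions on a
hemisphere.
\end{theo}

\begin{cor}\label{cor}
The inequality $\ell(\g)\le\gp(\g)$ holds for all $\cG$-curves of $S^2$ with
$\diam\g\le\pi/2$, and for all those with $\gp(\g)\le\pi$. Neither threshold can
be increased. The supremum of the lengths of all $\cG$-curves of $S^2$ is
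\[ \Lambda(2\pi)=2\arccos(-2/\pi)+\sqrt{\pi^2-4}>2\pi . \]
\end{cor}

The formula for $\Lambda$ describes the almost extremal curves. They first
zigzag along a segment of length $\rho$, covering a length close to $2\rho$, and
then follow the circle of radius $\rho$ about their starting point. For
$\rho>\pi/2$ this circle bends away from the segment, and the length grows
faster than the perimeter.

As in \cite{MP,GS}, the upper bound starts from the rate of growth of the
perimeter. The new task is to control the times at which the convex hull has an
obtuse angle at the moving point. We show that the last part of the curve is
dominated by a single circular arc. We then show that any excess of length
gained earlier makes the hull thicker, and that this costs at least as much
along the arc. The device of doubling the length of a segment with arcs of
cycloid is not ours; as far as we know it goes back to \cite{IKL}. The passage
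from curves to functions follows Durand-Cartagena and Lemenant \cite{DL}. We do
not decide whether the supremum is attained when $P>\pi$.

The paper is organized as follows. In \S2 we study $\Lambda$ and prove a lemma
on thin convex sets. In \S3 we describe the convex hull of a $\cG$-curve at
obtuse times. The upper bound is proved in \S4 and its optimality in \S5.

\section{Preliminaries}

\subsection{Convex sets on the sphere}
Convex sets are compact and contained in an open hemisphere of
$S^2\subset\mathbb R^3$. The perimeter of a segment is twice its length. By
Crofton's formula (see \cite{Sa}),
\begin{equation}\label{polar}
\gp(K)=2\pi-\operatorname{area}(K^\circ),\qquad
K^\circ=\{\nu\in S^2:\langle\nu,z\rangle\le0\text{ for all }z\in K\}.
\end{equation}
The perimeter is continuous and monotone under inclusion, and
$2\diam K\le\gp(K)$.

\subsection{The function $\Lambda$}
Put $H(x)=(1-x^2)^{-1/2}-1$, so that
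\[ \frac{x^2}2+\frac{3x^4}8\le H(x)\le\frac{x^2}{2(1-x^2)}\qquad(0\le x<1). \]
For $0\le u\le v\le\pi/2$ define
\[ E(u,v)=2\int_0^{v-u}H(\tan u\tan w)\,dw,\qquad \Gamma(v)=\max_uE(u,v), \]
\[ \overline\Gamma(v)=2\int_0^vH\big(\tan^2\tfrac w2\big)\,dw . \]
Differentiation in $v$ shows that
\begin{equation}\label{E}
E(u,v)=2\vartheta\cos u-2(v-u),\qquad
\vartheta=\arcsin\frac{\sin(v-u)}{\cos u}.
\end{equation}
Taking $\rho=\pi/2+u$, we get $\Lambda(\pi+2v)=\pi+2v+\Gamma(v)$. Hence
$\Lambda$ is continuous and increasing, and $\Lambda(P)>P$ for $P>\pi$.

We also put $h(X)=H\big(X/(2+X)\big)$. If $u+w=v<\pi/2$ and $x=\tan u\tan w$,
then
\begin{equation}\label{X}
H(x)=h(X),\qquad
X=\frac{2x}{1-x}=\frac{\cos(v-2u)}{\cos v}-1=\sin 2u\,(\tan v-\tan u).
\end{equation}
In particular, for fixed $v$, the number $x$ increases as $u$ approaches $v/2$.

\begin{lem}\label{calc}
Let $0<u<v<\pi/2$.
\begin{itemize}
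\item[i)] $\Gamma$ is locally Lipschitz on $[0,\pi/2)$, and
$\Gamma'(v)\ge2h\big(\frac{\cos(v/4)}{\cos v}-1\big)$ for almost all $v$.
\item[ii)] $\overline\Gamma(u)\le\frac1{80}u^3\tan^2u$.
\item[iii)] If $\frac8{15}v\le u\le\frac58v$, then
$\overline\Gamma(u)+E(u,v)\le\Gamma(v)$.
\item[iv)] If $0\le x<1$, $X=2x/(1-x)$ and $0\le\delta\le\frac3{80}$, then
$h((1-\delta)X)\le H(x)-\frac34\delta x^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w=v-u$, $T=\tan u$ and $T'=\tan w$, so that $TT'<1$. Taking the tangent of
the integration variable as a new variable in $E(w,v)$ and $E(u,v)$, we obtain
\begin{equation}\label{swap}
E(w,v)-E(u,v)=2(T-T')\int_0^1
\frac{H(rTT')\,(1-r^2TT')}{(1+r^2T^2)(1+r^2T'^2)}\,dr .
\end{equation}

(i) The Lipschitz property follows from
$0\le\partial_vE\le2H(\tan^2\frac v2)$. Where $\Gamma'(v)$ exists, it equals
$\partial_vE(u,v)$ at any maximum point $u$. By \eqref{X}, it suffices to show
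that these points lie in $[3v/8,v/2]$. They do not exceed $v/2$, by
\eqref{swap}.

With $n=\sin u\tan\vartheta$ and $k=1-\vartheta\cot\vartheta$, formula \eqref{E}
gives
\[ \tfrac12\partial_uE=1-\vartheta\sin u-\sqrt{\cos v/\cos(u-w)}
=1+kn-\sqrt{1+n^2}. \]
This is positive if $\sin u<2k/(\vartheta(1+k))$. Lambert's continued fraction
for the tangent gives $k\ge\vartheta^2/(3-\vartheta^2/5)$. Hence
\[ \frac{2k}{\vartheta(1+k)}\ge\frac{2\vartheta}{3+\frac45\vartheta^2}
\ge\frac35\sin\vartheta . \]
The last step uses
$\vartheta/\sin\vartheta\ge1+\frac16\vartheta^2+\frac7{360}\vartheta^4$ and the
fact that $\frac13-\frac{11}{45}y+\frac7{108}y^2$ has no real root. If
$u<3v/8$, then $\sin w>\sin\frac{5u}3\ge\frac56\sin2u$, that is,
$\sin u<\frac35\sin\vartheta$. So $\partial_uE>0$ for such $u$.

(ii) Let $\tau=\tan(u/2)$. The convexity of the tangent gives
\begin{equation}\label{bar}
\overline\Gamma(u)\le\frac u5\,\frac{\tau^4}{1-\tau^4}
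=\frac{u\tau^2}{20}\sin u\tan u ,
\end{equation}
and $\tau^2\cos u\le\frac12(1-\cos u)\le u^2/4$.

(iii) For $0\le m\le1$,
\[ \int_0^1H(rm)(1-r^2m)\,dr\ge
m^2\Big[\frac16-\frac m{10}+\frac{3m^2}8\Big(\frac15-\frac m7\Big)\Big]
\ge\frac{37}{420}m^2, \]
since the bracket decreases in $m$. The denominator in \eqref{swap} is at most
$(\cos u\cos w)^{-2}$, and $\sin w\tan w\ge w^2$. Therefore
\[ E(w,v)-E(u,v)\ge\tfrac{37}{210}\,w^2\sin(u-w)\,\sin u\tan u . \]
Here $y=w/u\in[\frac35,\frac78]$, $u\le5\pi/16$ and $u-w\le\pi/8$. So
$y^2(1-y)\ge0.095$, $\tau\le0.545\,u$ and $\sin(u-w)\ge0.97(u-w)$. Thus
\[ \tfrac{37}{210}w^2\sin(u-w)\ge0.016\,u^3\ge u\tau^2/20, \]
and \eqref{bar} gives $\overline\Gamma(u)+E(u,v)\le E(w,v)\le\Gamma(v)$.

(iv) For $0<\mu\le1$ let $x_\mu=\mu X/(2+\mu X)$. Then $x_\mu\ge\mu x$ and
\[ \frac d{d\mu}h(\mu X)=\frac{x_\mu^2}{\mu(1+x_\mu)\sqrt{1-x_\mu^2}}
\ge\frac4{3\sqrt3}\,\mu x^2 . \]
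Integrate over $[1-\delta,1]$ and use
$\frac4{3\sqrt3}(1-\frac\delta2)\ge\frac34$.
\end{proof}

\subsection{An auxiliary lemma}
The next lemma says that a convex set whose perimeter is close to twice its
diameter contains no wide isosceles triangle with legs longer than $\pi/2$.

\begin{lem}\label{thin}
Let $0<u\le4\pi/15$. Let $K$ be convex, with perimeter $\pi+2u$ and diameter
$D=\pi/2+u-e$, where $\tan(u-e)=(1-\delta)\tan u$ and $0\le\delta\le\frac3{80}$.
If $K$ contains a non-degenerate isosceles triangle with base $2w$ and legs
$\pi/2+\xi u$, $0<\xi\le1$, then
\[ H(\tan\xi u\,\tan w)\le1.28\,\delta\,u^2\tan^2u\cdot\xi^2(1.1-\xi). \]
\end{lem}

\begin{proof}
We have $u\le0.838$, $\sin u\le0.744$, $\tan u\le1.111$ and $\tan u\le1.326\,u$.
Since $\delta\tan u\ge e\,(1+(1-\delta)^2\tan^2u)$,
\[ e\le1.05\,\delta\sin u\cos u,\qquad
m^2:=2e\,\frac{1+\sin u}{\cos u}\le0.138\sin u\le0.103 . \]

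Let $[z_1,z_2]$ be a diameter of $K$. Use the longitude $\lambda$ and the
latitude $\beta$ for which $z_1=(0,0)$ and $z_2=(D,0)$, and put
$\zeta=\sin\beta$. The maximality of $D$ and the convexity of $K$ imply
$0\le\lambda\le D$ on $K$. For $z\in K$ let $d_i=d(z,z_i)$, $\ve=d_1+d_2-D$ and
$r=D+\ve/2-d_1$. The diameter cuts $K$ into two convex sets whose perimeters add
up to $\gp(K)+2D$. Hence $\ve\le2e$, and $\ve+\ve'\le2e$ for two points on
opposite sides of the equator.

The spherical Heron formula reads
\[ \zeta^2\sin^2D=4\sin(D+\tfrac\ve2)\sin\tfrac\ve2\,\sin r\,\sin(D-r). \]
Since $\pi/2\le D\le\pi/2+u$, it gives
\begin{equation}\label{heron}
\zeta^2\le\frac{2r\ve}{\cos u},\qquad
\zeta^2\le\ve\tan\frac D2\le\ve\,\frac{1+\sin u}{\cos u}.
\end{equation}
So $|\zeta|\le m$ on $K$, and $\zeta^2+\zeta'^2\le m^2$ for points on opposite
sides. In particular, any two points of $K$ satisfy $\zeta\zeta'\ge-m^2/2$ and
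$(\zeta-\zeta')^2\le2m^2$.

Let $q=(\lambda',\beta')$ be the apex of the triangle and $x,y$ its other
vertices. If $(\lambda,\beta)$ is $x$ or $y$, then
\begin{equation}\label{coslaw}
-\sin\xi u=\cos\beta\cos\beta'\cos(\lambda-\lambda')+\zeta\zeta' .
\end{equation}
Thus $\cos(\lambda-\lambda')\le m^2/(2-2m^2)$, and so $|\lambda-\lambda'|>1.5$.
As $D<3$, after exchanging $z_1$ and $z_2$ if necessary we have
$\lambda>\lambda'\ge0$ for both $x$ and $y$.

Write $d_1=\pi/2+u_1$, so that $\cos\beta\cos\lambda=-\sin u_1$. Then
\eqref{coslaw} yields $\sin\xi u\le\cos\beta'\sin u_1+m^2/2$, whence
$\sin u_1\ge\sin\xi u-0.073\sin u$. It follows that
$u_1\ge\xi u-0.073\tan u\ge(\xi-0.1)u$. So $r\le u-u_1\le(1.1-\xi)u$ at both $x$
and $y$. Whether or not these points are on the same side of the equator,
\eqref{heron} gives
\[ (\zeta_x-\zeta_y)^2\le\frac{8e\,(1.1-\xi)u}{\cos u}. \]

Let $\omega$ be the angle between the equator and the perpendicular bisector of
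$[x,y]$. Then $|\zeta_x-\zeta_y|=2\sin w\cos\omega$. The altitude of the triangle
from $q$ lies on the bisector and is longer than $\pi/2$. Two of its points at
distance $\pi/2$ satisfy $\zeta^2+\zeta'^2=\sin^2\omega$. If they are on the same
side of the equator, some point between them has $|\zeta|=\sin\omega$. In either
case $\sin^2\omega\le m^2$. Therefore
\[ \cos^2w\cos^2\omega=\cos^2\omega-\tfrac14(\zeta_x-\zeta_y)^2
\ge1-\tfrac32m^2\ge0.845 . \]
Since $\tan\xi u\le\xi\tan u$, we conclude that
\[ \tan^2\xi u\,\tan^2w\le\xi^2\tan^2u\,\frac{2e(1.1-\xi)u}{0.845\cos u}
\le2.5\,\delta u^2\tan^2u\cdot\xi^2(1.1-\xi). \]
The right-hand side is less than $0.017$, and the upper bound for $H$ finishes
the proof.
\end{proof}

\section{$\cG$-curves}

Let $\g:[0,L]\to S^2$ be a $\cG$-curve parameterized by arc length. By
\eqref{G}, it is injective.

For $s<L$, the arc $\g|_{[0,s]}$ lies in an open hemisphere. Otherwise
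$\sum c_i\g_{s_i}=0$ for some $c_i>0$ and $s_i\le s$. The non-increasing
functions $\langle\g_{s_i},\g_{(\cdot)}\rangle$ would then be constant on
$[s,L]$. If the $\g_{s_i}$ span at least a plane, this forces $\g$ to be constant
on $[s,L]$. If not, two of them are antipodal, and \eqref{G} forces the same.

Since $\Lambda$ is continuous and increasing, we may therefore assume that all of
$\g$ lies in an open hemisphere. Let $K_s$ be the convex hull of $\g|_{[0,s]}$ and
$\gp(s)$ its perimeter. By \eqref{polar} and Crofton's formula, $\gp$ is
Lipschitz. Every point of $K_s$ is a non-negative combination of points of
$\g|_{[0,s]}$, so its distance from $\g$ is non-decreasing after time $s$.

We call $s\in(0,L)$ {\it regular} if $\gp'(s)$ and $\dot\g_s$ exist and
$|\dot\g_s|=1$. At a regular time, the normal line supports $K_s$. As in
\cite{GS}, the {\it projecting sector} is the smallest closed convex sector with
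vertex $\g_s$ that contains $K_s$. We denote its angle by $\alpha$, and we call a
regular time {\it obtuse} if $\alpha>\pi/2$.

Let $s$ be obtuse and $x=\g_s$. The directions from $x$ to the earlier points
make angles at most $\pi/2$ with $-\dot\g_s$. Hence $-\dot\g_s$ is not the
direction of a side of the sector. So both sides contain earlier points of $\g$,
and these do not accumulate at $x$. Let $y=\g_\sigma$ be the latest such point,
and let $q$ be such a point on the other side. Put
\[ a=d(q,y),\qquad b=d(q,x),\qquad c=d(y,x). \]
By \eqref{G} we have $a\le b$, which excludes $\alpha=\pi$. Let $\Delta$ be the
triangle $qyx$.

\begin{lem}\label{tri}
Let $s$ be obtuse.
\begin{itemize}
\item[i)] The arc $\g|_{(\sigma,s)}$ lies in the interior of $\Delta$.
\item[ii)] If $s'\in(\sigma,s)$ is obtuse, its associated time $\sigma'$
satisfies $\sigma'\ge\sigma$.
\item[iii)] $c\le\gp(s)-\gp(\sigma)\le b+c-a$.
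\item[iv)] $\Delta$ contains an isosceles triangle with base $[x,y]$, base
angles $\alpha$, and legs of length at most $b$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The arc avoids the sides of the sector, by the choice of $\sigma$. It avoids
$[q,y]$, because its distance from $q$ is at least $a$ and $\g$ is injective. It
is connected and tends to $x$.

(ii) Otherwise, (i) applied at $s'$ would place $y$ in the interior of $K_s$.

(iii) By (i), $K_s=K_\sigma\cup\Delta$. Hence $\gp(s)-\gp(\sigma)=b+c-N$, where
$N=\gp(K_\sigma\cap\Delta)-a\ge a$. We must show that $N\le b$. This is clear if
$K_\sigma\cap\Delta=[q,y]$.

Otherwise, let $\Pi$ be a convex polygon inscribed in $K_\sigma\cap\Delta$, with
consecutive vertices $z_0=q,z_1,\dots,z_k=y$. Let $l_j$ be the length of the
chain $z_0\dots z_j$. The arc $\g|_{[\sigma,s]}$ avoids the interior of $\Pi$,
because $\g_{s'}\in\partial K_{s'}$ for almost all $s'$. For $s'\in[\sigma,s]$,
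consider the convex hull of $\Pi\cup\{\g_{s'}\}$. Let $\Phi(s')$ be the length of
its boundary arc from $q$ to $\g_{s'}$ that does not contain $[q,y]$. The
function $\Phi$ is continuous, and at each time it equals one of the finitely
many non-decreasing functions $l_j+d(z_j,\g_{s'})$. So it is non-decreasing, and
$l_k=\Phi(\sigma)\le\Phi(s)=b$. The supremum of $l_k$ over all $\Pi$ is $N$.

(iv) Since $a\le b$, the segment $[x,q]$ meets the perpendicular bisector of
$[x,y]$. Take the intersection point as apex.
\end{proof}

The next lemma is a form of the first variation inequality in \cite[\S3]{GS}.

\begin{lem}\label{var}
At a regular time, $\gp'\ge1$ if $\alpha\le\pi/2$, and $\gp'\ge\sin\alpha$
otherwise.
\end{lem}

\begin{proof}
The set $K_s^\circ$ has interior points. It meets the great circle $\g_s^\perp$
in an arc $J$ of length $\pi-\alpha$, which contains $\dot\g_s$. For small $t>0$,
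the half space $\langle\nu,\g_{s+t}\rangle>0$ removes from $K_s^\circ$ a strip
along $J$, of width $t\langle\nu,\dot\g_s\rangle_++o(t)$ at $\nu\in J$. By
\eqref{polar},
\[ \gp'(s)\ge\int_J\langle\nu,\dot\g_s\rangle_+\,d\nu
\ge\sin\min\{\pi-\alpha,\pi/2\}.\qedhere \]
\end{proof}

Thus $\gp'>0$ almost everywhere, and $\gp$ has an absolutely continuous inverse.
We use as new parameter the {\it level} $v$, defined by $\gp(s)=\pi+2v$. Let
$\cO$ be the set of levels of obtuse times. For $v\in\cO$, let $u(v)<v$ be the
level of $\sigma$, and put
\[ X(v)=\tan^2(\alpha/2)-1,\qquad\text{so that}\qquad
\frac1{\sin\alpha}-1=H(-\cos\alpha)=h(X(v)). \]
Let $g=(1/\gp'-1)_+$ and $G(v)=2\int_{-\pi/2}^vg$. Then
\begin{equation}\label{len}
s\le\gp(s)+G(v),\qquad g\le h(X)\ \text{on }\cO,\qquad
g=0\ \text{a.e.\ off }\cO .
\end{equation}

If the triangle of Lemma \ref{tri} (iv) has legs $\pi/2+u_1$ and base $2w_1$,
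then
\begin{equation}\label{iso}
-\cos\alpha=\tan u_1\tan w_1,\qquad u_1>0,\qquad u_1+w_1\le v .
\end{equation}
In particular $\cO\subset(0,\pi/2)$, and $\cO$ is empty if $\diam\g\le\pi/2$.
Moreover $g(v)\le H(\tan^2\frac v2)$, so $G$ is Lipschitz and
\begin{equation}\label{crude}
G(v)\le\overline\Gamma(v)\qquad(v\ge0).
\end{equation}

Finally, we write the diameter of the hull at level $u$ as $\pi/2+u-e(u)$. The
function $e$ is continuous and non-negative.

\begin{lem}\label{angle}
Let $v\in\cO$, $u=u(v)$ and $w=v-u$.
\begin{itemize}
\item[i)] Suppose $0\le e'\le e(u)$ and $w\le\frac\pi4+\frac12(u-e')$. Then, for
some $\ve\in[0,w)$,
\[ 1+X(v)\le\frac{\sin(w-\ve)}{\sin(w+\ve)}\cdot\frac{\cos(u'-w)}{\cos(u'+w)},
\qquad u'=u-(e'-\ve)_+ . \]
\item[ii)] In all cases, $1+X(v)\le\cos(v-2\bar u)/\cos v$, where
$\bar u=\max\{u,\frac23v-\frac\pi6\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A=\frac12(b+c-a)$ and $B=\frac12(a+c-b)$. The half-angle formula reads
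\[ 1+X(v)=\frac{\sin B\,\sin(a-B)}{\sin A\,\sin(a+A)} . \]
For fixed $A$ and $B$, the right-hand side increases with $a$ on $(B,\pi-A)$.
Lemma \ref{tri} (iii) says that $A+B\le2w\le2A$. So $\ve=A-w\ge0$ and
$0<B\le w-\ve$. Put $S=\gp(s)/2=\pi/2+v$. Since $\Delta\subset K_s$, we have
$a\le S-A=\pi/2+u-\ve$. Since $q,y\in K_\sigma$, we have $a\le\pi/2+u-e(u)$.

(i) Replace $a$ by $\bar a=\pi/2+u-\max\{e',\ve\}$. The hypothesis gives
$w-\ve\le\bar a/2$, so replacing $B$ by $w-\ve$ does not decrease
$\sin B\sin(\bar a-B)$. The result is the stated bound.

(ii) If $u\ge\frac23v-\frac\pi6$, apply (i) with $e'=0$. Otherwise $A\ge w>S/3$.
Replacing $a$ by $S-A$, we get
\[ 1+X(v)\le\frac{\sin^2\frac{S-A}2}{\sin A\,\sin S}\le\frac{\sin(S/3)}{\sin S}
=\frac{\cos(v-2\bar u)}{\cos v}, \]
because the second expression decreases in $A$.
\end{proof}

\section{The upper bound}

By \eqref{len}, the inequality in Theorem \ref{main} follows from the next
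result.

\begin{theo}\label{upper}
$G(v)\le\Gamma(v)$ at every level $v\ge0$.
\end{theo}

\begin{proof}
Suppose not. The function $G-\Gamma$ is absolutely continuous and vanishes at
$0$. So it is positive and has positive derivative on a set of positive measure.
By \eqref{len} and Lemma \ref{calc} (i), there is $V\in\cO$ with
\begin{equation}\label{V}
G(V)>\Gamma(V),\qquad 1+X(V)>\frac{\cos(V/4)}{\cos V}.
\end{equation}
Let $u_o=u(V)$. Since $\frac23V-\frac\pi6<V/3$, Lemma \ref{angle} (ii) gives
$u_o>3V/8$. Let $\cO'=\cO\cap(u_o,V]$. By Lemma \ref{tri} (ii), $u(v)\ge u_o$ for
all $v\in\cO'$.

For $u\in[u_o,V]$ define
\[ \delta_o(u)=\min\Big\{\frac3{80},\,1-\frac{\tan(u-e(u))}{\tan u}\Big\},\qquad
\delta(u)=\begin{cases}\dfrac{7u}{8(V-u)}\,\delta_o(u)&\text{if }u<\frac8{15}V,\\[2mm]
0&\text{otherwise,}\end{cases} \]
\[ f_u(v)=(1-\delta(u))\sin2u\,(\tan v-\tan u). \]
Note that $\delta\le\delta_o$ and that $\delta$ is lower semicontinuous. The
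contradiction will come from three claims.

\claim1 {\it $X(v)\le f_{u(v)}(v)$ for all $v\in\cO'$.}

\claim2 {\it There is a single $u\in[u_o,\frac58V)$ such that $X(v)\le f_u(v)$
for all $v\in\cO\cap(u,V]$.}

\claim3 {\it If $u_o\le u<\frac8{15}V$, then
$G(u)\le\frac13\delta_o(u)\,u^3\tan^2u$.}

\medskip
Assume the claims. Take $u$ as in Claim 2, and put $W=V-u$ and
$\delta=\delta(u)$. By \eqref{len}, \eqref{X} and Lemma \ref{calc} (iv),
\[ G(V)\le G(u)+2\int_u^Vh(f_u(v))\,dv
\le G(u)+E(u,V)-\tfrac12\,\delta\,W^3\tan^2u . \]
If $u\ge\frac8{15}V$, then \eqref{crude} and Lemma \ref{calc} (iii) give
$G(V)\le\Gamma(V)$. If $u<\frac8{15}V$, then $W>\frac78u$, and
\[ \tfrac12\delta W^3=\tfrac7{16}\delta_o(u)\,uW^2
\ge\tfrac{343}{1024}\delta_o(u)\,u^3\ge\tfrac13\delta_o(u)\,u^3 . \]
Claim 3 now gives $G(V)\le E(u,V)\le\Gamma(V)$. Both cases contradict \eqref{V}.

\pfclaim1 Write $u=u(v)$, $w=v-u$, $W=V-u$, $T=\tan u$, $\delta=\delta(u)$ and
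$\delta_o=\delta_o(u)$. If $u\ge\frac8{15}V$, the claim is Lemma
\ref{angle} (ii), since $\bar u=u$. So let $\frac38V<u<\frac8{15}V$.

Define $e'\in[0,e(u)]$ by $\tan(u-e')=(1-\delta_o)T$. The convexity of the
tangent gives $e'\le\delta_ou<\pi/16$. Also
$w-\frac u2<\frac7{16}V<\frac\pi4-\frac\pi{32}$. So Lemma \ref{angle} (i)
applies. With $x=\tan u'\tan w$ and $y=\tan\ve\cot w$, it gives
\[ X(v)\le\frac{2(x-y)}{(1-x)(1+y)} . \]
We have $x\le T\tan w<1$. By \eqref{X}, it is enough to prove that
$x-y\le(1-\delta)(1+y)T\tan w$. This follows from
\begin{equation}\label{tilt}
\tan u'\le(1-\delta)T+Z\ve,\qquad Z=\cot^2w+(1-\delta)T\cot w .
\end{equation}

As a function of $\ve$, the left-hand side of \eqref{tilt} is convex on $[0,e']$
and constant afterwards. So we need only check $\ve=0$ and $\ve=e'$. The first
case is $\delta\le\delta_o$. The second is $\delta T\le Ze'$. Since
$\delta_oT\le e'/\cos^2u$, it holds if $Z\cos^2u\ge7u/(8W)$.

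Using $w\le W$ and $\cos u\cos W\ge\sin u\sin W$, we find
\[ Z\cos^2u\ge(1-\delta)\frac{\cos u\cos W\cos(u-W)}{\sin^2W}\ge\frac{77}{80}\,R,
\qquad R=\frac{\sin u\cos(u-W)}{\sin W}. \]
If $W\ge u$, then $W-u<\pi/8$ and $\sin u/\sin W\ge u/W$, so $R\ge0.92\,u/W$. If
$W<u$, then $u<4\pi/15$ and $u/W<8/7$, so
\[ R=1+\frac{\cos u\,\sin(u-W)}{\sin W}\ge1+0.66\Big(\frac uW-1\Big)
\ge0.92\,\frac uW . \]
As $\frac{77}{80}\cdot0.92>\frac78$, the claim follows.

\pfclaim2 Let $F\subset\cO'$ be a finite set containing $V$. Call $\bar v\in F$
{\it good} if $X\le f_{u(\bar v)}$ on $F\cap[\bar v,V]$. By Claim 1, $V$ is good.
Let $\bar v$ be the smallest good element. We show that $X\le f_{u(\bar v)}$ on
all of $F\cap(u(\bar v),V]$.

If not, let $v'\in F\cap(u(\bar v),\bar v)$ be the largest exception. Then
$u(v')\ge u(\bar v)$, by Lemma \ref{tri} (ii). The difference
$f_{u(v')}-f_{u(\bar v)}$ is an affine function of $\tan v$. It is non-positive at
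$u(v')$ and, by Claim 1, positive at $v'$. So it is positive on $[v',V]$. Hence
$v'$ is good, which contradicts the choice of $\bar v$.

For $v\in\cO'$, let $C_v$ be the set of those $u\in[u_o,V]$ such that
$X(V)\le f_u(V)$, and either $u\ge v$ or $X(v)\le f_u(v)$. These sets are
compact, because $\delta$ is lower semicontinuous. We have just shown that any
finitely many of them intersect. So they have a common point $u$. Finally,
$X(V)\le f_u(V)$, \eqref{X} and \eqref{V} give $|V-2u|<V/4$, so $u<\frac58V$.

\pfclaim3 If $\delta_o(u)=\frac3{80}$, use \eqref{crude} and Lemma
\ref{calc} (ii). Otherwise, Lemma \ref{thin} applies to the hull at level $u$,
with $\delta=\delta_o(u)$. This hull contains the triangles \eqref{iso} of all
levels $v\in\cO$ with $v\le u$, and for them $\xi=u_1/u\le v/u$. The function
$\phi(\xi)=\xi^2(1.1-\xi)$ increases up to $\xi=\frac{11}{15}$ and decreases
afterwards. Moreover
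\[ \int_0^{11/15}\phi+\frac4{15}\,\phi\Big(\frac{11}{15}\Big)
=0.12488\ldots<\frac18 . \]
Therefore
$G(u)\le2u\cdot\frac18\cdot1.28\,\delta_o(u)\,u^2\tan^2u
=0.32\,\delta_o(u)\,u^3\tan^2u$.
\end{proof}

\section{$\cG$-curves of almost maximal length}

\subsection{A chain of cycloids}
In the Euclidean plane, let $C_0$ be the arc
\[ \psi\mapsto(1-\cos2\psi,\,2\psi-\sin2\psi),\qquad0\le\psi\le\pi/2 . \]
It joins $(0,0)$ to $(2,\pi)$, has length $4$, and has unit tangent
$\tau=(\cos\psi,\sin\psi)$. Let $C_j$, $j\in\mathbb Z$, be its images under the
iterates of $(\xi,\eta)\mapsto(\xi+2,\pi-\eta)$. They form a curve
$(\xi_s,\eta_s)$, which we parameterize by arc length from the origin. It
satisfies $\dot\xi\ge0$ and $0\le\eta\le\pi$.

This is a $\cG$-curve. By symmetry it suffices to check this at a point
$C_0(\psi)$. The function $\langle\tau,\cdot\rangle$ increases along $C_0$. Its
maximum on $C_{-1}$ is attained at
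$(\cos2\psi-1,\,2\psi+\sin2\psi)$, which lies on the normal at $C_0(\psi)$. On
the earlier arcs it does not exceed its value at $(-2,\pi)\in C_{-1}$.

\subsection{Construction on the sphere}

\begin{theo}\label{lower}
Let $0<\rho<\pi$ and $0\le\Theta<\pi$, with $\Theta=0$ if $\rho\le\pi/2$. Let
$\Sigma$ be the union of a segment $[q,y]$ of length $\rho$ and an arc, starting
at $y$, of the circle with center $q$ and radius $\rho$, of angle $\Theta$. There
are smooth $\cG$-curves that converge to $\Sigma$ in the Hausdorff distance and
whose lengths have lower limit at least $2\rho+\Theta\sin\rho$. Run backwards and
reparameterized, each of them is a steepest descent curve of a $\mathcal C^1$
quasi-convex function on a hemisphere.
\end{theo}

\begin{proof}
We first construct piecewise $\mathcal C^1$ curves such that, for some $c>0$
depending on the curve,
\begin{equation}\label{strict}
-\langle\dot\g_s,\g_{s_o}\rangle\ge c\,(s-s_o)\qquad\text{for }s_o<s .
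\end{equation}
Use longitude and latitude with $q=(0,0)$ and $y=(\rho,0)$. Fix a small $\ve>0$,
and then a large integer $n$. The curve has three parts.

The first part is $\lambda=k(\xi_s+\ve s)$, $\beta=k\eta_s$, $0\le s\le8n$, where
$k=(\rho-\ve)/(4n+8n\ve)$. It ends at $(\rho-\ve,0)$. Its length is at least
$8nk\cos\pi k$, which tends to $2(\rho-\ve)/(1+2\ve)$ as $n\to\infty$. With
$t=s-s_o$, the left-hand side of \eqref{strict} equals
\[ \dot\lambda\cos\beta\cos\beta_o\sin(\lambda-\lambda_o)
+\dot\beta\big[\sin(\beta-\beta_o)
-\sin\beta\cos\beta_o\,(1-\cos(\lambda-\lambda_o))\big]. \]
The first term is at least $c_\rho k^2\ve^2t$, with $c_\rho>0$ depending only on
$\rho$. The second has modulus at most $3\pi k^2$. This proves \eqref{strict} for
$t\ge M$, with $M$ independent of $n$. For $t\le M$, the expression is
\[ k^2\big[(\dot\xi+\ve)(\xi-\xi_o+\ve t)+\dot\eta\,(\eta-\eta_o)\big]+O(k^4t). \]
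The bracket is at least $\ve^2t$, since the chain of cycloids is a $\cG$-curve
with $\dot\xi\ge0$. So \eqref{strict} holds for large $n$.

The second part runs along the equator to $y$, with unit speed. There the
left-hand side of \eqref{strict} is $\cos\beta_o\sin(\lambda-\lambda_o)$, and
\eqref{strict} is clear.

The third part is $r=\rho+\ve\theta$, $0\le\theta\le\Theta$, in polar coordinates
with center $q$ and with $\theta=0$ on $[q,y]$. Let $(r_o,\theta_o)$ be a point of
$[q,y]$ or an earlier point of this part. For small $\ve$, minus the derivative
of the cosine of the distance from that point is
\[ \sin r_o\sin(\theta-\theta_o)\Big[\sin r+\ve\cos r\tan\frac{\theta-\theta_o}2\Big]
+\ve\sin(r-r_o)\ \ge\ \ve\sin(r-r_o). \]
This gives \eqref{strict} for $\g_{s_o}$ in the second or third part. It also
gives \eqref{strict} for $\g_{s_o}$ in the first part, when $n$ is large, because
such points are within $\pi k$ of points of $[q,y]$ with $r_o\le\rho-\ve$.
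Letting $n\to\infty$ and then $\ve\to0$, we obtain the stated limits.

Next we smooth the curves. Project a hemisphere containing $\Sigma$ centrally
onto $\mathbb R^2$, so that geodesics become straight lines. Let $x_s$ be the
image of $\g_s$ and $(\cdot,\cdot)_x$ the spherical metric. With a new $c>0$,
\eqref{strict} becomes
\begin{equation}\label{chart}
(\dot x_s,x_s-x_{s_o})_{x_s}\ge c\,(s-s_o).
\end{equation}
Letting $s_o$ and $s$ tend to a common value shows that velocities at nearby
times have products bounded below by a positive constant, also across corners.
Mollify $x$ at a small scale, on a slightly shorter interval. Then \eqref{chart}
persists with a smaller $c$. For small $s-s_o$ this follows from the last
observation. For the other values it follows from uniform convergence and the
linearity of \eqref{chart} in $\dot x_s$. The length and the image change
arbitrarily little.

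It remains to find the function; here we follow \cite{DL}. Let $\omega_s$ be the
covector $(\dot x_s,\cdot)_{x_s}/(\dot x_s,\dot x_s)_{x_s}$. For some $C,c>0$, the
number $\omega_s(x_{s+t}-x_s)$ is at most $t+Ct^2$ for all $t$, and at most
$-c|t|$ for $t<0$. Hence, for large $M$,
\[ (e^{Mt}-1)/M>\omega_s(x_{s+t}-x_s)\qquad(t\ne0), \]
as one sees by treating $t>0$, $-1/(cM)\le t<0$ and $t<-1/(cM)$ separately.

Azagra and Mudarra \cite{AM} proved the following. Let $Y\subset\mathbb R^2$ be
compact, $f:Y\to\mathbb R$, and let $\Omega$ be a continuous field of covectors on
$Y$. Suppose $f(z)-f(z')\ge\Omega_{z'}(z-z')$ on $Y\times Y$, with equality only if
$\Omega_z=\Omega_{z'}$. Then $f$ has a convex $\mathcal C^1$ extension to
$\mathbb R^2$ with $df=\Omega$ on $Y$. We apply this to $f(x_s)=e^{Ms}$ and
$\Omega_{x_s}=Me^{Ms}\omega_s$. The extension is quasi-convex on the hemisphere,
and its spherical gradient at $\g_s$ is a positive multiple of $\dot\g_s$.
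\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The upper bound was proved in \S4. For $P\le\pi$, Theorem \ref{lower} with
$\Theta=0$ and $\rho\uparrow P/2$ shows that it is optimal.

Now let $0<u<v<\pi/2$, $\rho=\pi/2+u$ and $\Theta=2\vartheta$, with $\vartheta$ as
in \eqref{E}. Since $\rho>\pi/2$, the convex hull of $\Sigma$ is the isosceles
triangle with legs $\rho$ and base $2(v-u)$. So the perimeters of the curves of
Theorem \ref{lower} tend to $\pi+2v$, while their lengths have lower limit at
least $\pi+2v+E(u,v)$. Maximizing over $u$ and letting $\pi+2v\uparrow P$
completes the proof of Theorem \ref{main}.

If $\diam\g\le\pi/2$ or $\gp(\g)\le\pi$, there are no obtuse times, and
\eqref{len} gives $\ell(\g)\le\gp(\g)$. Since $E(u,v)>0$, taking $v$ small above
gives curves with $\ell(\g)>\gp(\g)$ whose diameter and perimeter are arbitrarily
close to $\pi/2$ and $\pi$. Finally, $\Lambda(2\pi)$ is the maximum of
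$2\rho+\pi\sin\rho$, which is attained at $\cos\rho=-2/\pi$.
\end{proof}

\begin{rem}
The first part of the construction also works in the Lobachevskij plane, for
every $\rho>0$, in Fermi coordinates along a line. The derivative of the
hyperbolic cosine of the distance is then
\[ \dot\lambda\cosh\beta\cosh\beta_o\sinh(\lambda-\lambda_o)
+\dot\beta\big[\sinh(\beta-\beta_o)
+\sinh\beta\cosh\beta_o\,(\cosh(\lambda-\lambda_o)-1)\big], \]
and the same estimates apply, with constants depending on $\rho$. So the bound
$\ell(\g)\le\gp(\g)$ of \cite{GS} is optimal there for every value of the
perimeter. This does not settle the question, raised in \cite{GS}, of whether
some curve of that plane attains equality.
\end{rem}

\end{document}
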